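\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf An Elementary Proof of a Refined\\[4pt] Wilf-Equivalence for Involutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $\mathcal{I}_n(\sigma)$ be the set of involutions of length $n$ avoiding the pattern $\sigma$. Yan-Wang-Zhou proved that for every pattern $\tau$ there is a peak set preserving bijection between $\mathcal{I}_n(123\oplus\tau)$ and $\mathcal{I}_n(321\oplus\tau)$. Their proof and the later one by Zhou-Yan rely on tableaux and the RSK algorithm. In this paper, we give a short proof which uses neither and assumes no earlier theorem. We count $123$-avoiding symmetric transversals with prescribed ascents and $321$-avoiding ones with prescribed descents, and show that deleting the largest entries gives the same recurrence for both. The argument covers all self-conjugate Young diagrams, as well as the application to alternating involutions.

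\section{Introduction}

Let $\pi=\pi_1\pi_2\cdots\pi_n$ be a permutation of $[n]=\{1,2,\ldots,n\}$. We call $\pi$ an {\em involution} if it is its own inverse, and {\em alternating} if $\pi_1<\pi_2>\pi_3<\cdots$. Two adjacent entries form an {\em ascent} if they increase and a {\em descent} if they decrease. The {\em peak set} of $\pi$ is
$$\Peak(\pi)=\{i\mid 1<i<n,\ \pi_{i-1}<\pi_i>\pi_{i+1}\}.$$
We say that $\pi$ {\em avoids} a pattern $\sigma$ if none of its subsequences is order isomorphic to $\sigma$. Write $\mathcal{I}_n(\sigma)$ (resp. $\mathcal{AI}_n(\sigma)$) for the set of $\sigma$-avoiding involutions (resp. alternating involutions) of $[n]$. If $\sigma$ has length $k$, the {\em direct sum} $\sigma\oplus\tau$ consists of $\sigma$ followed by the entries of $\tau$, each increased by $k$.

Let $I_k=12\cdots k$ and $J_k=k\cdots21$. The patterns $I_k\oplus\tau$ and $J_k\oplus\tau$ are avoided by equally many permutations of $[n]$. This is due to Babson-West \cite{BW} for $k=3$ and to Backelin-West-Xin \cite{BWX} for all $k$. The corresponding results for involutions were obtained by Jaggard \cite{Jaggard} and by Bousquet-M\'elou and Steingr\'imsson \cite{BS}, respectively. Yan-Wang-Zhou \cite{YWZ} found the following refinement.

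\begin{theorem}\label{main}
{\rm (\cite{YWZ})} For every $n\geq1$ and every pattern $\tau$, there is a bijection from $\mathcal{I}_n(123\oplus\tau)$ to $\mathcal{I}_n(321\oplus\tau)$ which preserves the peak set.
\end{theorem}

With it they settled a conjecture of Barnabei-Bonetti-Castronuovo-Silimbani \cite{BBCS}.

\begin{corollary}\label{alt}
{\rm (\cite{YWZ})} If $\tau$ is nonempty, then $|\mathcal{AI}_n(123\oplus\tau)|=|\mathcal{AI}_n(321\oplus\tau)|$ for all $n\geq1$.
\end{corollary}

The core of the proof in \cite{YWZ} is a composition of seven bijections, passing through matchings, oscillating tableaux and pairs of noncrossing Dyck paths. It depends on theorems of Chen-Deng-Du-Stanley-Yan \cite{CDDSY} and Xin-Zhang \cite{XZ}, both of which rest on the RSK algorithm. Zhou-Yan \cite{ZY} later extended Theorem \ref{main} to $I_k$ and $J_k$ for all $k$. They used Knuth equivalence to show that peaks and valleys are equidistributed on the standard Young tableaux of a skew shape, and then carried this over to transversals. Aliniaeifard-Li \cite{AL} gave an algebraic proof of the statement about tableaux.

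The aim of this paper is to prove Theorem \ref{main} directly from the definitions. An interior index is a peak of a $123$-avoiding sequence exactly when an ascent ends there, and of a $321$-avoiding sequence exactly when a descent starts there. So we count transversals with prescribed ascents or descents. An induction shows that the count is the same for the two patterns and does not change when the prescribed pairs are moved among columns of equal length. The bijection is thus obtained by counting, whereas that of \cite{YWZ} is explicit. Our argument is specific to $k=3$.

The closest earlier work in method is the induction of Babson-West \cite{BW} for the unrefined result, in the symmetric form given by Jaggard \cite{Jaggard}. The ideas of deleting the largest entry, of reading the longest columns in opposite directions for the two patterns, and of requiring a block of columns to be monotone all appear there. That induction needs a separate lemma for sliding the monotone block, and in \cite{Jaggard} it needs RSK and evacuation for square diagrams. What we add is to carry the prescribed pairs through the induction and to record the blocks by polynomials. This yields the peak set and removes the need for both auxiliary results. Diagrams with required ascents and descents have also been used by Gowravaram-Jagadeesan \cite{GJ}.

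The rest of the paper is the proof. Subsection \ref{sub1} treats the patterns $123$ and $321$ on Young diagrams. Subsection \ref{sub2} attaches $\tau$ by the standard colouring argument and deduces Theorem \ref{main} and Corollary \ref{alt}.

\section{Proof of Theorem \ref{main}}

The {\em Young diagram} $\lambda=(\lambda_1,\ldots,\lambda_n)$, where $\lambda_1\geq\cdots\geq\lambda_n>0$ and $n\geq0$, is the set of squares $(i,j)$ with $i\in[n]$ and $j\in[\lambda_i]$. Here $i$ is the column and $j$ is the row. All our diagrams are {\em self-conjugate}, that is, invariant under the reflection $(i,j)\mapsto(j,i)$. A {\em run} of $\lambda$ is a maximal set of columns of equal length. Thus the first run consists of $\lambda_n$ columns of length $n$.

A {\em symmetric transversal} of $\lambda$ is an involution $T=t_1t_2\cdots t_n$ with $t_i\leq\lambda_i$ for all $i$. We identify the entry $t_i$ with the square $(i,t_i)$. An {\em occurrence} of $\sigma$ in $T$ is a subsequence order isomorphic to $\sigma$ whose bounding rectangle lies in $\lambda$. Let $\ST_\lambda$ be the set of symmetric transversals of $\lambda$, and let $\ST_\lambda(\sigma)$ consist of those with no occurrence of $\sigma$. Let $\Peak(T)$ be the set of indices $i$ such that columns $i-1,i,i+1$ lie in one run and $t_{i-1}<t_i>t_{i+1}$. For a square diagram these notions agree with those of the introduction.

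We shall prove the following two theorems of \cite{YWZ}, the second of which contains Theorem \ref{main}. Throughout, we may assume that $\ST_\lambda$ is nonempty.

\begin{theorem}\label{base}
For every self-conjugate $\lambda$, there is a peak set preserving bijection from $\ST_\lambda(123)$ to $\ST_\lambda(321)$.
\end{theorem}

\begin{theorem}\label{general}
For every self-conjugate $\lambda$ and every pattern $\tau$, there is a peak set preserving bijection from $\ST_\lambda(123\oplus\tau)$ to $\ST_\lambda(321\oplus\tau)$.
\end{theorem}

\subsection{Proof of Theorem \ref{base}}\label{sub1}

Let $\sigma\in\{123,321\}$. A {\em marking} of $\lambda$ is a set $M$ of disjoint pairs of adjacent columns, each pair lying within a run. We say that $T$ {\em respects} $M$ if every marked pair holds an ascent when $\sigma=123$, or a descent when $\sigma=321$.

\begin{lemma}\label{key}
The number of $T\in\ST_\lambda(\sigma)$ respecting a given marking depends only on $\lambda$ and on the number of marked pairs in each run. In particular, it does not depend on $\sigma$.
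\end{lemma}

To prove this, we allow slightly more general conditions on the first run. Suppose that columns $1,\ldots,k$ lie in that run, and put
$$v(T)=\begin{cases}t_1t_2\cdots t_k&\text{if }\sigma=123,\\ t_k\cdots t_2t_1&\text{if }\sigma=321.\end{cases}$$
In both cases $v(T)$ avoids $123$ when $T$ avoids $\sigma$, and a marked pair asks for an ascent of $v(T)$.

We describe conditions on $v(T)$ by words. The letter $X$ stands for two increasing entries, and the letter $H_c$ for $c$ decreasing entries. Thus $H_0$ is the empty word, and $F=H_1$ is one free entry. A sequence {\em satisfies} a word $w$ if it is a concatenation of pieces of the kinds listed in $w$, in that order. The {\em size} of $w$ is the total number of entries. Words in $F$ and $X$ are called {\em plain}; they correspond to the markings of the first $k$ columns.

For $123$-avoiding sequences and $c\geq1$ we have
\begin{equation}\label{split}
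H_cF=H_{c+1}+H_{c-1}X,
\end{equation}
meaning that, inside any word, the condition on the left is the disjoint union of the two on the right. Indeed, the last two entries form a descent or an ascent, and an ascent cannot be immediately preceded by another one.

Define the Chebyshev polynomials $h_c\in\mathbb{Q}[u]$ by
\begin{equation}\label{cheb}
h_{-1}=0,\qquad h_0=1,\qquad uh_c=h_{c+1}+h_{c-1}\quad(c\geq0).
\end{equation}
For $c\geq0$, the polynomial $h_c$ is monic of degree $c$ and has the parity of $c$, so these polynomials form a basis. Let $[f]_k$ be obtained by expanding $f$ in this basis and discarding the terms with $c>k$. The {\em weight} $\wt(w)$ of a word is the product of the weights of its letters, where $\wt(X)=1$ and $\wt(H_c)=h_c$. By (\ref{cheb}), the two sides of (\ref{split}) have the same total weight. A plain word with $a$ letters $F$ has weight $u^a$.

Let $M$ be a marking of columns $k+1,\ldots,n$. For a word $w$ of size $k$, let $N(w)$ be the number of $T\in\ST_\lambda(\sigma)$ such that $T$ respects $M$ and $v(T)$ satisfies $w$. We say that a linear map $\ell:\mathbb{Q}[u]\to\mathbb{Q}$ {\em represents} $(\lambda,M,k)$ if
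\begin{equation}\label{rep}
N(w)=\ell(\wt(w))\quad\text{for all words $w$ of size $k$}.
\end{equation}
Both sides of (\ref{rep}) obey (\ref{split}). Hence it suffices to check (\ref{rep}) for plain words, since the rule $H_{c+1}=H_cF-H_{c-1}X$ reduces every word to these. It also suffices to check it for $H_k$ and the words $H_cXw'$, since applying (\ref{split}) from left to right turns every plain word into a sum of these.

The following recurrence does not distinguish between the two patterns.

\begin{lemma}\label{peel}
Suppose that $\lambda$ is not a square. Let $m=\lambda_n$, and let $M$ be a marking of columns $m+1,\ldots,n$. Put $e=2$ if $\{n-1,n\}\in M$, and $e=1$ otherwise. Let $\lambda^-$ be obtained from $\lambda$ by deleting the first $e$ and the last $e$ rows and columns, and let $M^-$ consist of the surviving pairs of $M$. If $\ell$ represents $(\lambda^-,M^-,m-e)$, then
$$f\longmapsto\ell\big([u^{2-e}f]_{m-e}\big)$$
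represents $(\lambda,M,m)$.
\end{lemma}

\pf
Let $T\in\ST_\lambda$ and $v=v(T)=v_1\cdots v_m$. The last $e$ rows have length $m$, so the $e$ largest entries of $T$ lie in the first run. Their reflections are the entries of the last $e$ columns. Delete these $2e$ entries together with their rows and columns. Since the first $m$ columns have equal length, as do the first $m$ rows, the result $T^-$ is a symmetric transversal of $\lambda^-$. Conversely, any such $T^-$ and any choice of places for the $e$ largest entries in $v$ determine a unique $T$.

An occurrence of $\sigma$ using one of the $e$ largest entries lies within the first run, and an occurrence using one of the last $e$ columns is the reflection of such an occurrence. Hence $T$ avoids $\sigma$ if and only if $T^-$ avoids $\sigma$ and $v$ avoids $123$. The pairs of $M^-$ are not affected by the deletion. Write $N$ and $N^-$ for the counts belonging to $(\lambda,M,m)$ and $(\lambda^-,M^-,m-e)$.

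Inserting a new maximum into a $123$-avoiding sequence keeps it $123$-avoiding exactly when the entries before the maximum decrease. If $v$ avoids $123$ and satisfies $H_cXw'$, then $v_1>\cdots>v_{c+1}<v_{c+2}$. So either $n=v_{c+2}$, or $c\geq1$ and $n=v_1$.

\noindent{\bf Case (i)} $e=1$. In the two situations just described, deleting $n$ leaves a sequence satisfying $H_{c+1}w'$ or $H_{c-1}Xw'$, respectively, and $n$ can be put back into any such sequence. If $v$ satisfies $H_m$, then $n=v_1$. By (\ref{split}),
$$N(H_cXw')=N^-(H_cFw'),\qquad N(H_m)=N^-(H_{m-1}).$$

\noindent{\bf Case (ii)} $e=2$. As $T$ is an involution, it respects the pair $\{n-1,n\}$ exactly when $n-1$ precedes $n$ in $v$. This excludes $H_m$. It also forces $v_1=n-1$, for otherwise $v_1,n-1,n$ would form a $123$. So if $v$ satisfies $H_cXw'$, then $n=v_{c+2}$, and deleting $n-1$ and $n$ leaves a sequence satisfying $H_cw'$. The two entries can be put back into any such sequence. Therefore
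$$N(H_cXw')=N^-(H_cw'),\qquad N(H_m)=0.$$

These are the values given by the stated map. Indeed, $f=\wt(H_cXw')$ has degree at most $m-2$, so $[uf]_{m-1}=\wt(H_cFw')$ and $[f]_{m-2}=\wt(H_cw')$, while $[uh_m]_{m-1}=h_{m-1}$ and $[h_m]_{m-2}=0$.
\qed

Next we treat square diagrams. Let $L$ be the linear map with $L(h_c)=1$ for all $c\geq0$.

\begin{lemma}\label{square}
If $\lambda$ is the $n\times n$ square, then $L$ represents $(\lambda,\emptyset,n)$ for both patterns.
\end{lemma}

\pf
{\bf Case (i)} $\sigma=321$. We use the familiar encoding by Motzkin paths (see \cite{BBS}). An involution $\pi$ avoids $321$ if and only if its entries with $\pi_i\geq i$ increase. For if $i<j\leq\pi_j<\pi_i$, then $\pi_i,\pi_j,i$ form a $321$. Conversely, if these entries increase, then so do their reflections, and $\pi$ is a union of two increasing subsequences.

Let the $i$-th step of a path be up, level or down according as $\pi_i>i$, $\pi_i=i$ or $\pi_i<i$. The condition above says that $\pi$ pairs the $r$-th up step with the $r$-th down step for each $r$, and that no level step lies between two paired steps. So $\mathcal{I}_n(321)$ corresponds to the paths of length $n$ from height $0$ to height $0$ which never go below $0$ and have level steps only at height $0$. Descents correspond to up steps immediately followed by down steps.

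Such a pair of steps can be deleted, or inserted anywhere. Hence, for a plain word $w$ of weight $u^a$, the count $N(w)$ is the number $p_a$ of these paths of length $a$. The linear map $u^a\mapsto p_a$ therefore represents every square. Its value at $h_c$ is the number of involutions of $[c]$ without descents, which is $1$. So this map is $L$.

\noindent{\bf Case (ii)} $\sigma=123$. We check (\ref{rep}) for plain $w$ by induction on $n$. Each of the empty word, $F$, $X$ and $FX$ has $N(w)=1$ and weight $h_0$ or $h_1$. Any other plain word has the form $w=w'z$, where the last letter $z$ has size $e\in\{1,2\}$ and $w'$ has size $m\geq e$.

The only $\pi\in\mathcal{I}_n(123)$ with $\pi_n=n$ is $(n-1)\cdots21n$. It contributes $\varepsilon$ to $N(w)$, where $\varepsilon=1$ if $w'=F^m$ and $\varepsilon=0$ otherwise. Every other $\pi$ counted by $N(w)$ has $\pi_n<n$. If $z=X$, it even has $\pi_{n-1}<\pi_n<n-1$, because $\pi_n=n-1$ would give $\pi_{n-1}=n$. So these $\pi$ are transversals of the square with its last $e\times e$ corner removed. The removal does not affect occurrences of $123$, since the last entry of a $123$ is the corner of its bounding rectangle. Apply Lemma \ref{peel} to this diagram. The smaller diagram is the square of side $m-e$, so by induction
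$$N(w)=L\big([\wt(w)]_{m-e}\big)+\varepsilon.$$
If $w'=F^m$, then $\wt(w)=u^{m-e+2}$ and the truncation discards just $h_{m-e+2}$. Otherwise it discards nothing. In either case $N(w)=L(\wt(w))$.
\qed

\noindent{\bf Proof of Lemma \ref{key}.}
We use induction on $n$. By Lemma \ref{square}, we may assume that $\lambda$ is not a square. Let the first run have $m$ columns, $a$ of them unmarked, and let the last run have $d$ columns, $b$ of them unmarked. Since the last run holds $d$ distinct entries from $[m]$, we have $d\leq m$. Let $\mu$ be obtained from $\lambda$ by deleting the first $d$ and the last $d$ rows and columns, and let $M'$ consist of the marked pairs of the intermediate runs.

By induction, the count for $(\mu,M',m-d)$ at a plain word depends only on the weight of that word. So some linear map $\ell$ represents $(\mu,M',m-d)$. Again by induction, the same $\ell$ serves for both patterns and for all $M'$ with a given number of pairs in each run.

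Now apply Lemma \ref{peel} once for each marked pair and each unmarked column of the last run. Only the final truncation matters, because (\ref{cheb}) gives $[u^r[f]_k]_j=[u^rf]_j$ whenever $j+r\leq k$. Hence the required number is
\begin{equation}\label{formula}
\ell\big([u^{a+b}]_{m-d}\big),
\end{equation}
which depends neither on $\sigma$ nor on the positions of the marked pairs within their runs.
\qed

\noindent{\bf Proof of Theorem \ref{base}.}
Given $S\subseteq[n]$, we count the transversals with $\Peak(T)\supseteq S$. There are none unless $S$ contains no two consecutive integers and columns $i-1,i,i+1$ lie in one run for each $i\in S$, so assume this. A transversal $T\in\ST_\lambda(123)$ has $\Peak(T)\supseteq S$ if and only if it respects the marking $\{\{i-1,i\}\mid i\in S\}$. For $T\in\ST_\lambda(321)$, the same holds with the marking $\{\{i,i+1\}\mid i\in S\}$. The two markings have equally many pairs in each run, so the two counts agree by Lemma \ref{key}.

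By inclusion-exclusion, $\ST_\lambda(123)$ and $\ST_\lambda(321)$ have equally many members with any given peak set. Matching these members in lexicographic order gives the bijection.
\qed

\begin{example}
Let $\lambda=(8,8,8,8,8,5,5,5)$ and $S=\{3,7\}$. Then $m=5$, $a=3$, $d=3$, $b=1$, and $\mu$ is the $2\times2$ square. As $u^4=h_4+3h_2+2h_0$, formula (\ref{formula}) gives $L(3h_2+2h_0)=5$. The transversals with $\Peak(T)\supseteq S$ are
\begin{align*}
\sigma=123:&\quad 62875143,\ 64827153,\ 65872143,\ 86745231,\ 86754231;\\
\sigma=321:&\quad 12867453,\ 16847253,\ 21867453,\ 46817253,\ 62847153.
\end{align*}
\end{example}

\subsection{Proof of Theorem \ref{general}}\label{sub2}

The colouring below comes from \cite{BW,BWX}. Its symmetric form is in \cite{Jaggard}, and it was applied to peaks in \cite{YWZ}. We give the details to keep the proof self-contained.

\noindent{\bf Proof of Theorem \ref{general}.}
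By Theorem \ref{base}, we may assume that $\tau$ is nonempty. Let $T\in\ST_\lambda$. A {\em witness} for a square $(i,j)$ is an occurrence of $\tau$ or $\tau^{-1}$ in $T$ using only columns greater than $i$ and rows greater than $j$. The squares having a witness form a self-conjugate diagram $W\subseteq\lambda$. Call an entry {\em white} if it lies in $W$, and {\em gray} otherwise. Every square of $W$ has a witness consisting of gray entries. Indeed, take a witness starting as far to the right as possible. If it contained a white entry, a witness for that entry would start further to the right.

The {\em class} of $T$ consists of those $T'\in\ST_\lambda$ which contain the gray entries of $T$ and have all other entries in $W$. Each such $T'$ has the same diagram $W$. For the gray witnesses of $T$ remain in $T'$, and any other witness in $T'$ contains an entry in $W$, so it witnesses only squares of $W$. Hence the classes partition $\ST_\lambda$. Deleting the rows and columns of the gray entries from $W$ leaves a self-conjugate diagram $\mu$, and gives a bijection $T\mapsto\overline{T}$ from the class onto $\ST_\mu$.

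Let $\sigma\in\{123,321\}$. By the definition of $W$, the transversal $\overline{T}$ contains $\sigma$ if and only if $T$ contains $\sigma\oplus\tau$ or $\sigma\oplus\tau^{-1}$. These two patterns are inverse to each other and $T$ is symmetric. So $T$ avoids $\sigma\oplus\tau$ if and only if $\overline{T}$ avoids $\sigma$.

We claim that, within a class, $\Peak(\overline{T})$ determines $\Peak(T)$. This rests on two facts.
\begin{itemize}
\item[(1)] A white entry is smaller than an adjacent gray entry. For if $t_i$ is white and $t_j<t_i$ with $j=i\pm1$, then a witness for $t_i$ cannot use column $j$, and so is also a witness for $t_j$.
\item[(2)] If $t_{i+1}$ is white, then columns $i$ and $i+1$ of $W$ have equal length. For a gray witness for $(i,j)$ does not use column $i+1$, and so is also a witness for $(i+1,j)$.
\end{itemize}
Let columns $i-1,i,i+1$ lie in one run of $\lambda$. If $t_i$ is gray, then by (1) its comparisons with its two neighbours are the same throughout the class. If $t_i$ is white and has a gray neighbour, then by (1) the index $i$ is never a peak. If all three entries are white, then by (2) they occupy consecutive columns in one run of $\mu$, and $i$ is a peak of $T$ exactly when the corresponding index is a peak of $\overline{T}$. This proves the claim.

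Applying the bijection of Theorem \ref{base} for $\mu$ within each class now gives the required bijection.
\qed

\noindent{\bf Proof of Theorem \ref{main}.}
Take $\lambda$ to be the $n\times n$ square in Theorem \ref{general}.
\qed

\noindent{\bf Proof of Corollary \ref{alt}.}
An involution $\pi$ of $[n]$ is alternating if and only if every even $i<n$ is a peak and, when $n$ is even, $\pi_{n-1}<\pi_n$. The bijection just constructed preserves the peak set and the class. Since $\tau$ is nonempty, $\pi_n$ is gray. So by (1) the comparison of $\pi_{n-1}$ with $\pi_n$ is the same throughout a class, and the bijection restricts to alternating involutions.
\qed

\end{document}
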